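\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{example}{Example}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\DA}{\mathrm{DA}}
\newcommand{\wmax}{\overline{w}}
\newcommand{\wmin}{\underline{w}}
\newcommand{\vmax}{\overline{v}}
\newcommand{\vmin}{\underline{v}}

\begin{document}
\onehalfspacing

\title{Strategy-proof Popular Mechanisms When Both Sides Vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the allocation of indivisible objects when an allocation can be challenged in a weighted vote of both the agents and the owners of the objects. A lottery over matchings is $c$-popular if no matching defeats it by a ratio of more than $c$ to $1$. With equal weights, deferred acceptance (DA) is the only strategy-proof mechanism, random or not, that is popular. It remains the only one if we ask just for $c$-popularity with some $c<3$. The constant is tight, and it is also the exact price of guaranteeing more than half of a maximum matching. For any sets of possible weights, we determine the best factor that strategy-proof mechanisms can guarantee, and show that DA attains it although it ignores the weights. Finally, we characterize the weight profiles of one-to-one markets that allow for strategy-proofness and exact popularity. The mechanism is then unique: a serial dictatorship followed by DA.
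\end{abstract}

\maketitle

\section{Introduction}

Consider a clearinghouse that assigns students to schools, or doctors to hospitals, and whose participants can replace its allocation by another one if a majority prefers to. A matching that survives every such vote is \textbf{popular}. The clearinghouse must learn the agents' preferences from the agents themselves, so it would also like its mechanism to be strategy-proof. Which mechanisms meet both requirements, and how close can one get when none does?

\cite{AB} raise the first question for markets in which only the agents vote. They find that popularity and strategy-proofness are incompatible under equal weights, and that serial dictatorships (SDs) reconcile them when the weights are distinct. Schools and hospitals, however, care about whom they get, and they have a vote in the original model of \cite{Gar}. That model has many popular matchings. Every stable matching is one, and others can be twice as large, which is the main reason why popularity has been proposed as an alternative to stability. We answer both questions for this model, allowing for lotteries and for weights on both sides.

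Take equal weights first. We show that strategy-proofness for the agents removes all the freedom that popularity offers: the agent-proposing deferred acceptance mechanism (DA) is the only strategy-proof popular mechanism. The conclusion survives a substantial weakening of popularity. Say that a mechanism is \textbf{$c$-popular} if no challenger ever gets more than $c$ times the expected vote of its outcome. For every $c<3$, DA is the only strategy-proof $c$-popular mechanism (Theorem \ref{thm:unique}). Thus any other strategy-proof mechanism, even one that departs from DA only with a tiny probability, sometimes loses a vote by three to one. At $c=3$ other mechanisms appear, and one of them raises the guaranteed size of the matching from $1/2$ to $5/9$ of the maximum (Theorem \ref{thm:size}).

We then let the weights differ. One might expect that a designer should now favor the heavier participants, as an SD does, or should disregard the objects' rankings when their owners have little weight. Neither improves the worst case. If the agents' weights are drawn from a set $W$ and the owners' weights from a set $V$, the best factor that strategy-proof mechanisms can guarantee is exactly
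\[
\max\left\{\frac{\max W}{\min V},\ \frac{\max V}{\min W}\right\},
\]
and DA attains it (Theorem \ref{thm:optimal}). Since popular lotteries always exist, this loss is due entirely to incentives.

Lastly, we fix the participants of a one-to-one market and characterize, by explicit conditions, the weight profiles under which exact popularity and strategy-proofness are compatible. Whenever they are, there is only one mechanism. The agents whose weight is above the minimum choose in order of weight, and the others are assigned by DA (Theorem \ref{thm:weights}).

These results give a case for DA that does not start from stability. No axiom mentions blocking pairs. Their absence follows from strategy-proofness and the need to survive a vote.

\subsection{Related literature}

Our paper is related to work on popular matchings, on their incentive properties, on characterizations of DA, and on the size of strategy-proof assignments.

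\cite{Gar} shows that stable matchings are popular. \cite{HK} and \cite{Kav14} compute popular matchings of maximum size, which reach at least $2/3$ of a maximum matching, and \cite{Kav14} trades popularity for further size. \cite{BK} treat capacities, \cite{AIKM} one-sided markets, and \cite{KMN} lotteries. The least $c$ for which a matching is $c$-popular is the \emph{unpopularity factor} of \cite{McC}; see \cite{RI} for its weighted version and \cite{FK} for the case $c=2$. \cite{Kav20} and \cite{HC} study two-sided markets with unequal weights. These papers take the preferences as known.

The results on incentives that we know of concern one-sided markets. \cite{Nas} studies manipulations of popular matchings. \cite{ABS} and \cite{BHS} prove impossibilities for popular lotteries. \cite{AB}, the closest paper to ours, consider deterministic mechanisms that select a weighted popular matching whenever there is one.

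\cite{AlB} show that DA is the only stable mechanism that is strategy-proof for the agents, and \cite{EK} characterize the class of DA mechanisms with endogenous priorities. \cite{APR} and \cite{Erd} study strategy-proof Pareto improvements. \cite{HiK} prove uniqueness of stable strategy-proof rules by shortening the lists in a minimal counterexample. Our proof of Theorem \ref{thm:unique} starts from their idea, which can be adapted to handle deterministic and exactly popular mechanisms. To reach lotteries and the tight constant, we use an induction that lengthens some lists while it shortens others.

Finally, \cite{KMRZ} study size under strategy-proofness in house allocation, using a connection to the Ranking algorithm of \cite{KVV}. The ratios in Theorem \ref{thm:size} are those of Ranking with finitely many ranks \citep{DKR}, and we carry the gain-sharing analysis of \cite{DJK} over to stable matchings. Priority levels are also used by \cite{Kav14}, where agents earn them by being rejected. Ours are drawn independently of the reports.

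\section{Model}

Let $N$ be a set of $n\geq 2$ agents and $O$ a set of $m$ objects. Object $o$ has a capacity $q_o\geq 1$ and an owner, who has a strict ranking $\succ_o$ of the agents and prefers every agent to a vacancy, denoted by $\emptyset$. The rankings are known. We assume that $\sum_o q_o\geq n$; Remark \ref{rem:scarce} treats the other case. The preference $P_i$ of agent $i$ is a \textbf{list} of her acceptable objects, from best to worst, and a \textbf{problem} is a profile $P=(P_i)_{i\in N}$. All proofs are in the Appendix.

A \textbf{matching} $\mu$ at $P$ gives each agent $i$ either an object $\mu_i$ on her list or nothing ($\mu_i=\emptyset$), and gives each object $o$ a set $\mu_o$ of at most $q_o$ agents. Its \textbf{size} is the number of assigned agents. A \textbf{mechanism} $\psi$ produces, for each problem $P$, a lottery $\psi(P)$ over the matchings at $P$. A market is \textbf{one-to-one} if all capacities are $1$.

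In a vote between matchings $\mu$ and $\nu$, an agent votes for the one she prefers, and abstains if her assignment is the same. An owner votes once for each seat that changes hands. Formally, we add copies of $\emptyset$ to the smaller of the sets $\nu_o\setminus\mu_o$ and $\mu_o\setminus\nu_o$ until they have the same size, and pair off their elements. Each pair is a \textbf{ballot}, cast for the matching that supplies its $\succ_o$-better member. The pairing is fixed for each $\{\mu,\nu\}$ and is otherwise arbitrary. In a one-to-one market, each owner simply votes for the matching with the better partner.

Given rankings $\rhd=(\rhd_o)_{o\in O}$, a matching $\mu$ is \textbf{$\rhd$-stable} if, whenever an agent $i$ prefers $o$ to $\mu_i$, object $o$ is full and $j\rhd_o i$ for all $j\in\mu_o$. In the mechanism $\DA^\rhd$ of \cite{GS}, unassigned agents apply down their lists, and each object $o$ holds its $q_o$ best applicants according to $\rhd_o$ and rejects the rest. We write $\DA$ for $\DA^\succ$.

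\section{Weights and Popularity}

Let the vote of agent $i$ have \textbf{weight} $w_i>0$, and each ballot of object $o$ have weight $v_o>0$. We write $\wmin,\wmax$ for the smallest and largest weights of agents, and $\vmin,\vmax$ for those of objects. The weights are \textbf{equal} if these four numbers coincide. Let $\phi(\nu,\mu)$ be the total weight cast for $\nu$ in the vote against $\mu$. When one argument is a lottery, $\phi$ denotes the expectation.

\begin{defn}
Let $c\geq 1$. A lottery $\lambda$ is \textbf{$c$-popular} at $P$ if $\phi(\nu,\lambda)\leq c\,\phi(\lambda,\nu)$ for every matching $\nu$ at $P$. It is \textbf{popular} if it is $1$-popular. A mechanism has these properties if its outcome has them at every problem.
\end{defn}

The function $\phi(\nu,\mu)-\phi(\mu,\nu)$ defines a finite symmetric zero-sum game. As in \cite{KMN}, the minimax theorem gives the following.

\begin{fact}
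For all weights, every problem has a popular lottery.
\end{fact}

We will use a family of random variants of DA. In \textbf{$k$-level DA}, denoted by $\DA_k$, each agent $i$ independently draws a level $\ell(i)$ uniformly from $\{1,\dots,k\}$. Each object $o$ ranks agents of higher level first, and breaks ties by $\succ_o$. Deferred acceptance is then run with these rankings. Votes are still cast according to $\succ$. Note that $\DA_1=\DA$.

\begin{prop}\label{prop:levels}
Every matching produced by $\DA_k$ is $c_k$-popular, where
\[
c_k=\max\left\{\frac{\wmax}{\vmin},\ \frac{\vmax+(k-1)(\wmax+\vmax)}{\wmin}\right\}.
\]
In particular, with equal weights $\DA_k$ is $(2k-1)$-popular.
\end{prop}

For $k=1$ and equal weights, this is the known fact that stable matchings are popular. The next example shows why one might want other popular matchings, and why incentives stand in the way.

\begin{example}\label{ex:size}
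Consider a one-to-one market with equal weights, agents $1,2$ and objects $a,b$, where $1\succ_a 2$. Let $P_1=(a,b)$ and $P_2=(a)$. DA assigns $a$ to agent $1$ and nothing to agent $2$. The matching $\{(1,b),(2,a)\}$ ties with this outcome by two votes to two. It is also popular, and it is twice as large. But if agent $1$ lists only $a$, the only popular lottery gives her $a$ for sure. A popular mechanism that puts positive probability on the larger matching can therefore be manipulated.
\end{example}

\section{Implementation}

A mechanism is \textbf{strategy-proof} if, for every problem $P$, agent $i$ and initial segment $Q$ of $P_i$, no other list gives $i$ a higher probability of receiving an object in $Q$. That is, truth-telling first-order stochastically dominates every misreport. Each $\DA^\rhd$ is strategy-proof \citep{DF,Roth}, and hence so is each $\DA_k$.

Our first theorem holds in each fixed market, whatever its capacities and rankings.

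\begin{thm}\label{thm:unique}
Let $1\leq c<(\wmin+2\vmin)/\wmax$. If a mechanism is strategy-proof and $c$-popular, then it is $\DA$.
\end{thm}

Together with Proposition \ref{prop:levels}, this gives a characterization.

\begin{cor}\label{cor:unique}
Suppose that the weights are equal and $1\leq c<3$. A mechanism is strategy-proof and $c$-popular if and only if it is $\DA$.
\end{cor}

Notice that we assume neither determinism, nor efficiency, nor any consistency across markets. The constant cannot be improved, since $\DA_2$ is strategy-proof and $3$-popular, and differs from DA whenever some capacity is less than $n$. The same threshold governs the size of the matching. We say that a mechanism \textbf{guarantees} a fraction $\gamma$ if, in every market and problem, the expected size of its outcome is at least $\gamma$ times the maximum size.

\begin{thm}\label{thm:size}
Suppose that the weights are equal.
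\begin{itemize}
\item[(i)] A strategy-proof $c$-popular mechanism that guarantees more than $1/2$ exists if and only if $c\geq 3$.
\item[(ii)] For every $k$, the strategy-proof and $(2k-1)$-popular mechanism $\DA_k$ guarantees $1-\left(\frac{k}{k+1}\right)^k$.
\end{itemize}
\end{thm}

The guarantee is $5/9$ for $k=2$ and tends to $1-1/e$. We do not know whether it is the best possible at factor $2k-1$ when $k\geq2$.

We now turn to unequal weights. Let $W$ and $V$ be finite nonempty sets of positive numbers. A \textbf{$(W,V)$-market} is a market of any size in which the agents' weights belong to $W$ and the objects' weights belong to $V$.

\begin{thm}\label{thm:optimal}
Let $c^*=\max\{\max W/\min V,\ \max V/\min W\}$.
\begin{itemize}
\item[(i)] $\DA$ is $c^*$-popular in every $(W,V)$-market.
\item[(ii)] For every $c<c^*$, there is a one-to-one $(W,V)$-market in which no strategy-proof mechanism is $c$-popular.
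\item[(iii)] Let $W=\{w\}$ and $V=\{v\}$. If $w<2v$, then in every $(W,V)$-market $\DA$ is the only strategy-proof $c^*$-popular mechanism. If $w\geq 2v$, then $\DA_2$ is also $c^*$-popular.
\end{itemize}
\end{thm}

Item (ii) uses markets in which many participants share a weight. In a fixed market, exact popularity may still be attainable with unequal weights, and our last theorem says when. Fix the participants of a one-to-one market, so that $m\geq n$. Number the agents so that $w_1\geq\dots\geq w_n$, and the objects $o_1,\dots,o_m$ so that their weights satisfy $v_1\geq\dots\geq v_m$. The agents of weight $w_n$ are \textbf{light}, and the others are \textbf{heavy}. Let $s$ be the number of light agents, and $r=n-s$.

\begin{defn}\label{def:tiered}
The weight profile is \textbf{tiered} if one of the following holds.
\begin{itemize}
\item[(a)] $s=1$, $w_n\geq v_1-v_m$, and for each $i<n$,
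\[
w_i\geq (w_{i+1}+\dots+w_n)+(v_1+\dots+v_{n-i+1}).
\]
\item[(b)] All objects have the same weight $v$; either $s=2$ and $w_n\geq v$, or $s\geq 3$ and $w_n=v$; and for each $i\leq r$,
\[
w_i\geq (w_{i+1}+\dots+w_{r+2})+(r-i+1)v.
\]
\end{itemize}
\end{defn}

Equal weights are tiered, with $r=0$. If the objects' weights are set to zero, the inequalities in (a) become the \emph{cumulatively ordered} condition of \cite{AB}. Under tiered weights the heavy agents have distinct weights. In the \textbf{SD-DA mechanism}, they choose their best remaining objects in decreasing order of weight, and DA then assigns the remaining objects to the light agents.

\begin{thm}\label{thm:weights}
Fix the participants and weights of a one-to-one market.
\begin{itemize}
\item[(i)] A strategy-proof popular mechanism exists for every profile of rankings $\succ$ if and only if the weight profile is tiered.
\item[(ii)] If the weight profile is tiered, then for every $\succ$, SD-DA is the only strategy-proof popular mechanism.
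\end{itemize}
\end{thm}

Theorem \ref{thm:weights} requires a popular lottery at every problem. It does not cover the weaker requirement, used by \cite{AB}, of being popular only when a deterministic popular matching exists. With equal weights the two requirements coincide.

\begin{rem}\label{rem:scarce}
If $\sum_o q_o<n$, Theorem \ref{thm:unique} holds with the threshold $(\wmin+\vmin)/\wmax$. So with equal weights, DA is the only strategy-proof popular mechanism in these markets as well.
\end{rem}

\section*{Appendix}

Besides the strategy-proofness of $\DA^\rhd$, we use the following classical results \citep{GS,DF,RS}.
\begin{itemize}
\item[(S1)] The outcome of $\DA^\rhd$ does not depend on the order of applications. It is $\rhd$-stable, and every agent weakly prefers it to every other $\rhd$-stable matching.
\item[(S2)] In a one-to-one market, all stable matchings have the same size, and one of them is best for every object. Adding an agent to the market makes no object worse off in the object-optimal stable matching.
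\end{itemize}

When a matching $\nu$ is compared with a stable matching $\mu$, we call the member of a ballot supplied by $\nu$ its \emph{entrant}, and the other its \emph{leaver}. We will use the following observation twice.
\begin{itemize}
\item[($*$)] If $\mu$ is $\rhd$-stable and the entrant of a ballot at $o$ is an agent $i$ who prefers $\nu$, then the leaver is an agent $j$ with $j\rhd_o i$.
\end{itemize}
Indeed, $o$ is full under $\mu$, so $|\mu_o\setminus\nu_o|\geq|\nu_o\setminus\mu_o|$ and no leaver is $\emptyset$. Stability gives the ranking.

In the problems constructed below, agents who are not mentioned have empty lists.

\begin{proof}[Proof of Proposition \ref{prop:levels}]
Fix the levels, let $\mu$ be the resulting matching, and let $\nu$ be any matching. Let $A_\nu$ and $A_\mu$ be the numbers of agents who vote for $\nu$ and for $\mu$, and let $B_\nu$ and $B_\mu$ be the corresponding numbers of ballots. Call a ballot \emph{eager} if its entrant is an agent who prefers $\nu$, and let $b$ be the number of eager ballots cast for $\nu$.

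There are exactly $A_\nu$ eager ballots, so $A_\nu\leq B_\mu+b$. The entrant of a ballot cast for $\nu$ is an agent, and she prefers $\mu$ unless the ballot is eager. Hence $B_\nu\leq A_\mu+b$.

For each eager ballot, draw an arrow from its entrant to its leaver, who is an agent by $(*)$. Each agent has at most one incoming and one outgoing arrow, so the arrows form disjoint paths and cycles. By $(*)$, the level never falls along an arrow, and it rises strictly if the ballot is cast for $\nu$. So a cycle contains no ballot counted in $b$, and a path contains at most $k-1$. The last agent of a path changes her assignment and has no outgoing arrow, so she prefers $\mu$. Therefore $b\leq(k-1)A_\mu$, and
\begin{align*}
\phi(\nu,\mu)&\leq \wmax A_\nu+\vmax B_\nu
\leq \wmax B_\mu+\bigl(\vmax+(k-1)(\wmax+\vmax)\bigr)A_\mu\\
&\leq c_k(\vmin B_\mu+\wmin A_\mu)\leq c_k\,\phi(\mu,\nu).\qedhere
\end{align*}
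\end{proof}

The first lemma collects two standard consequences of strategy-proofness.

\begin{lem}\label{lem:prefix}
Fix a strategy-proof mechanism and the lists of all agents but $i$.
\begin{itemize}
\item[(i)] If $Q$ is an initial segment of $P_i$, then $i$ receives each object of $Q$ with the same probability under $Q$ as under $P_i$.
\item[(ii)] If $z$ is the last object of $P_i$, and under $P_i$ she never receives an earlier object, then she receives $z$ with the same probability under $(z)$ as under $P_i$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Every initial segment of $Q$ is an initial segment of both lists. Strategy-proofness, applied in both directions, shows that it has the same probability under both. Now take differences.

(ii) Let $p$ and $p'$ be the probabilities of $z$ under $P_i$ and under $(z)$. If her true list is $(z)$, strategy-proofness gives $p'\geq p$. If it is $P_i$, the segment consisting of the whole list gives $p\geq p'$.
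\end{proof}

The second lemma shows that a strategy-proof mechanism that differs from deferred acceptance must, at some problem, differ from it in a very restricted way. Fix rankings $\rhd$ and write $D=\DA^\rhd$. Let $R(P)$ be the set of pairs $(i,o)$ such that $i$ prefers $o$ to her assignment under $D(P)$. These are exactly the rejections made by the algorithm. An object is \emph{contested} at $P$ if it occurs in a pair of $R(P)$.

\begin{lem}\label{lem:critical}
Let $\psi\neq D$ be strategy-proof. There is a problem $P$, with $\mu=D(P)$, such that $\psi(P)\neq\mu$ and every agent $i$ who does not receive $\mu_i$ for sure under $\psi(P)$ is of one of two types:
\begin{itemize}
\item[(I)] her list consists of the single object $\mu_i$;
\item[(II)] her list consists of two objects, the second is $\mu_i$, and $\mu_i$ is uncontested.
\end{itemize}
\end{lem}

\begin{proof}
At a problem $P$ with $\mu=D(P)$, define the \emph{index} of agent $i$ to be
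\[
\begin{array}{cl}
0 & \text{if $P_i$ is empty;}\\
1 & \text{if $P_i=(a)$ and $\mu_i=a$;}\\
2 & \text{if $P_i=(a,b)$ and $\mu_i=a$;}\\
3 & \text{if $P_i=(a,b)$, $\mu_i=b$ and $b$ is uncontested;}\\
4 & \text{if $P_i=(a)$ and $\mu_i=\emptyset$;}\\
3+L & \text{in all other cases, where $L\geq 2$ is the length of $P_i$.}
\end{array}
\]
An agent with a list of length $L$ always has index at most $3+L$. Consider three ways of changing the list of one agent $i$ to obtain a problem $P'$:
\begin{itemize}
\item[(M1)] replace $P_i$ by a proper initial segment;
\item[(M2)] if $z$ is the last object of $P_i$ and $\mu_i\in\{z,\emptyset\}$, replace $P_i$ by $(z)$;
\item[(M3)] if $P_i=(a)$, $\mu_i=\emptyset$ and $b$ is not full under $\mu$, replace $P_i$ by $(a,b)$.
\end{itemize}

We claim that each move gives $R(P')\subseteq R(P)$. After (M1), a complete run of the algorithm at $P'$ is the beginning of a run at $P$, so the claim follows from (S1). After (M2), $\mu$ is still a stable matching. In (M3), $b$ is uncontested because it is not full, so adding $(i,b)$ to $\mu$ gives a stable matching at $P'$. In these two cases, every pair $(j,o)$ in which $j$ prefers $o$ to her assignment in that stable matching belongs to $R(P)$. The claim follows, since all agents weakly prefer $D(P')$.

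So a move makes every other agent weakly better off under $D$, and makes no new object contested. It follows that no other agent's index rises. Indices $0$, $1$ and $2$ are unchanged, index $3$ can only change to $2$, and the remaining indices are already the largest possible for the length of the list.

Among the problems at which $\psi$ and $D$ differ, choose $P$ with the smallest sum of indices, and let $\mu=D(P)$. Then $\psi$ and $D$ agree after any move that lowers the mover's index. We show that an agent $i$ whose index is neither $1$ nor $3$ receives $\mu_i$ for sure under $\psi(P)$. This is trivial for index $0$. In the cases below, Lemma \ref{lem:prefix} is applied to both $\psi$ and $D$.

\textbf{Case 1.} The index is $2$. Deleting her second object lowers it to $1$. So she then receives $\mu_i$ for sure under $\psi$, and by Lemma \ref{lem:prefix}(i) the same holds at $P$.

\textbf{Case 2.} The index is $4$, with $P_i=(a)$. As $i$ is unassigned and $\sum_o q_o\geq n$, some object $b$ is not full, and $b\neq a$ by stability. Apply (M3). By Lemma \ref{lem:prefix}(i), $D(P')$ does not give her $a$. Since $R(P')\subseteq R(P)$, object $b$ is uncontested at $P'$. Hence she receives $b$, and her index falls to $3$. So $\psi(P')$ never gives her $a$, and by Lemma \ref{lem:prefix}(i) neither does $\psi(P)$.

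\textbf{Case 3.} The index is at least $5$. Let $z$ be her last object. Deleting $z$ lowers her index. By Lemma \ref{lem:prefix}(i), $\psi(P)$ and $D(P)$ therefore give her each earlier object with the same probability. If $\mu_i$ is an earlier object, we are done. Otherwise neither mechanism gives her an earlier object, and (M2) applies and lowers her index. By Lemma \ref{lem:prefix}(ii), they also give her $z$ with the same probability.

The agents of index $1$ and $3$ are those of types (I) and (II).
\end{proof}

\begin{lem}\label{lem:votes}
Let $P$ and $\mu$ be as in Lemma \ref{lem:critical}, let $\eta\neq\mu$ be in the support of $\psi(P)$, and let $G$ be the set of agents who prefer $\eta$ to $\mu$. The vote between $\mu$ and $\eta$ contains pairwise disjoint groups of four votes, one for each $i\in G$. With $o=\eta_i$, the group of $i$ consists of
\begin{itemize}
\item the vote of $i$, for $\eta$;
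\item the vote, for $\mu$, of an agent $j$ with $j\rhd_o i$;
\item a ballot at $o$ that compares $i$ with $j$;
\item a ballot at $\mu_i$, cast for $\mu$.
\end{itemize}
Every vote outside these groups is for $\mu$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:critical}, an agent with $\eta_i\neq\mu_i$ is either unassigned under $\eta$, or is of type (II) and receives her first object. So the agents who are entrants are exactly those of $G$, and they enter only contested objects.

By $(*)$, each $i\in G$ is paired with a leaver $j\rhd_o i$. Since $\mu_j=o$ is contested, $j$ is of type (I), and she votes for $\mu$. Also, $i$ is the leaver of a ballot at the uncontested object $\mu_i$. Its entrant is $\emptyset$, so it is cast for $\mu$. Distinct members of $G$ yield distinct agents and ballots. Every remaining agent who votes is outside $G$, and every remaining ballot has entrant $\emptyset$.
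\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique} and Remark \ref{rem:scarce}]
Suppose that $\psi\neq\DA$ is strategy-proof, and apply Lemmas \ref{lem:critical} and \ref{lem:votes} with $\rhd$ equal to $\succ$. The ballot that compares $i$ with $j$ is then cast for $\mu$. So for every $\eta\neq\mu$ in the support of $\psi(P)$,
\[
\phi(\eta,\mu)\leq\wmax\,|G| \qquad\text{and}\qquad \phi(\mu,\eta)\geq(\wmin+2\vmin)\,|G|.
\]
If $G\neq\emptyset$, this gives $\phi(\mu,\eta)>c\,\phi(\eta,\mu)$. If $G=\emptyset$, the same holds, since some agent votes and all votes are for $\mu$. Taking expectations, $\phi(\mu,\psi(P))>c\,\phi(\psi(P),\mu)$, so $\psi$ is not $c$-popular.

The assumption $\sum_o q_o\geq n$ was used only in Case 2 of Lemma \ref{lem:critical}. Without it, $G$ may also contain agents of index $4$. Such an agent is never a leaver, and her group lacks only the ballot at $\mu_i$. The same argument then gives the threshold $(\wmin+\vmin)/\wmax$.
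\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:size}]
If $c<3$, the mechanism is DA by Corollary \ref{cor:unique}, and in Example \ref{ex:size} it attains only half of the maximum size. The rest of item (i) follows from item (ii) with $k=2$.

For item (ii), replace each object by $q_o$ copies of capacity $1$, which all agents list consecutively and in the same order. The maximum size is unchanged. A stable matching remains stable if the agents at each object are placed on its copies in order of rank. By (S2), for each draw of the levels, the outcome of $\DA_k$ therefore has the same size as the object-optimal stable matching $\mu^*$ of this one-to-one market. Here stability refers to the rankings induced by the levels.

Let $\alpha=k/(k+1)$. For each pair in $\mu^*$ whose agent has level $\ell$, give the agent a share $\alpha^\ell$ and the object a share $1-\alpha^\ell$. Unmatched agents and objects get $0$. The shares sum to the size of $\mu^*$.

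Let $(i,o)$ be a pair of a fixed maximum matching, and fix the levels of all agents but $i$. Let $t$ be the level of the partner of $o$ in the object-optimal stable matching of the market without $i$, with $t=0$ if there is no partner. By (S2), the share of $o$ under $\mu^*$ is at least $1-\alpha^t$, whatever the level of $i$.

Suppose that $i$ is unassigned under $\mu^*$. By stability, $o$ has a partner of level at least $\ell(i)$. But $\mu^*$ is then also stable in the market without $i$, so this partner has level at most $t$. Hence $i$ is assigned whenever $\ell(i)>t$. As $k(1-\alpha)=\alpha$, her expected share is at least
\[
\frac1k\sum_{\ell=t+1}^k\alpha^\ell=\alpha^t-\alpha^k .
\]
The expected shares of $i$ and $o$ thus sum to at least $1-\alpha^k$. Summing over the pairs of the maximum matching finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:optimal}]
Item (i) is Proposition \ref{prop:levels} with $k=1$. For item (iii), if $w<2v$ then both $w/v$ and $v/w$ are less than $1+2v/w$, and Theorem \ref{thm:unique} applies. If $w\geq 2v$, then $c_2=\max\{w/v,\,1+2v/w\}=w/v=c^*$.

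For item (ii), it suffices to consider one-to-one markets in which all agents have the same weight $w$ and all objects have the same weight $v$, and to exclude every $c<v/w$ and every $c<w/v$. In each case, let $\psi$ be strategy-proof and $c$-popular.

\textbf{Case 1.} $c<v/w$. Take agents $1,2$ and objects $a,b$, with $2\succ_a1$ and $1\succ_b2$. Let $\mu=\{(1,a),(2,b)\}$. At the problem $((a),(b))$, no one ever votes against $\mu$, so $\psi$ selects $\mu$ for sure. By Lemma \ref{lem:prefix}(i), agent $1$ receives $a$ for sure at $((a,b),(b))$. Again no one votes against $\mu$ when it challenges this outcome, so agent $2$ receives $b$ for sure. By Lemma \ref{lem:prefix}(i), she also does so at $((a,b),(b,a))$. Symmetrically, agent $1$ receives $a$ for sure at that problem. Exchanging the objects gets weight $2v$ against $2w$, a contradiction.

\textbf{Case 2.} $c<w/v$. We find a problem in which $\psi$ denies many agents their first choice, although all but a few could have it.

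Let $h\geq 3$ be an integer and $M=h^2$. There are $M-h$ agents and objects $a_t$ for $2h<t\leq M$, together with $h$ objects that no one lists. The rankings are arbitrary. A \emph{placement} $\sigma$ puts the agents in distinct positions among $1,\dots,M$, leaving $h$ positions empty. It defines the problem in which the agent in position $p$ lists all the objects $a_t$ with $t\geq p$, in increasing order of $t$.

Fix $t>2h$. Let $y_t(\sigma)$ be the probability that $\psi$ does not give $a_t$ to the agent in position $t$, and let $y_t(\sigma)=0$ if this position is empty. Let $H_t(\sigma)$ be the number of empty positions below $t$.

Suppose that position $t$ is empty in $\sigma$. At least $t-h$ agents have positions below $t$, while the set $\{a_{2h+1},\dots,a_t\}$ has $t-2h$ objects. In every matching, therefore, at least $h$ of these agents receive no object of this set. For such an agent $i$, the objects of this set that she lists form an initial segment that ends with $a_t$. By reporting the list of position $t$, she produces the problem of the placement $\sigma^i$ obtained by moving her to $t$. By strategy-proofness, her probability of receiving no object of the set is at most $y_t(\sigma^i)$. Hence
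\begin{equation}\label{eq:move}
h\leq\sum_{i:\ \sigma(i)<t}y_t(\sigma^i).
\end{equation}

Now draw $\sigma$ uniformly. The map $(\sigma,i)\mapsto(\sigma^i,\sigma(i))$ is a bijection from the pairs in which $t$ is empty and $\sigma(i)<t$ to the pairs $(\sigma',p)$ in which $t$ is occupied and $p<t$ is empty. Position $t$ is empty with probability $h/M=1/h$. Summing \eqref{eq:move} over the placements in which it is empty, we get
\begin{equation}\label{eq:average}
1\leq \mathbb{E}[H_t\,y_t].
\end{equation}
Put $\theta=t/h$. The variable $H_t$ is hypergeometric, so $\operatorname{Var}H_t\leq\mathbb{E}H_t\leq\theta$. Every real $x$ satisfies $x\leq\theta+x^2/(4\theta)$, and taking $x=H_t-\mathbb{E}H_t$ gives
\[
H_t\leq 2\theta+\frac{(H_t-\mathbb{E}H_t)^2}{4\theta}.
\]
Since $0\leq y_t\leq1$, inequality \eqref{eq:average} yields $1\leq 2\theta\,\mathbb{E}y_t+1/4$, that is, $\mathbb{E}y_t\geq 3h/(8t)$. So there is a placement $\sigma$ with
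\[
X:=\sum_{t>2h}y_t(\sigma)\geq\frac{3h}{8}\sum_{t=2h+1}^{h^2}\frac1t .
\]

At the problem of $\sigma$, let $\nu$ give $a_t$ to the agent in position $t$, for each occupied $t>2h$, and leave the other agents unassigned. In expectation, $X$ agents vote for $\nu$. At most $2h$ agents vote against it. An owner who votes against $\nu$ holds, in the realized matching, an agent whose assignment under $\nu$ is different. The expected number of such agents is at most $X+2h$. So $c$-popularity requires
\[
wX\leq c\,\bigl(2hw+v(X+2h)\bigr).
\]
As $h$ grows, $X/h$ tends to infinity. For large $h$ this contradicts $c<w/v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
Let $\rhd_o$ rank the agents in decreasing order of weight, breaking ties by $\succ_o$, and let $D=\DA^\rhd$. Under tiered weights, $D$ is SD-DA. Call the weights \emph{separated} if any two unequal weights of agents differ by more than $v_1$. Tiered weights are separated, by the inequalities in Definition \ref{def:tiered}. The theorem follows from the four steps below.

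\medskip
\textbf{Step 1.} \emph{If the weights are separated, every strategy-proof popular mechanism equals $D$.}

Otherwise, apply Lemmas \ref{lem:critical} and \ref{lem:votes}. In the group of $i\in G$, either $w_j>w_i+v_1$, or $w_j=w_i$ and $j\succ_o i$. In both cases the group strictly favors $\mu$. So $\mu$ strictly defeats every other matching in the support of $\psi(P)$, and $\psi(P)$ is not popular.

\medskip
\textbf{Step 2.} \emph{If a strategy-proof popular mechanism exists for every $\succ$, then the weights are separated. If, moreover, two agents have the same weight, then $v_1=v_m$.}

Take agents $i\neq j$ with $w_i\geq w_j$, and let $o_m$ rank $j$ above $i$. When both list only $o_m$, a popular lottery gives it with positive probability to one of them, say $x$. Let $y$ be the other, and let $\delta$ be the net vote for $\{(x,o_m)\}$ against $\{(y,o_m)\}$. Then $|\delta|=|w_i-w_j-v_m|$.

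Let $x$ list $(o_m,o_1)$ instead. By Lemma \ref{lem:prefix}(i), she still receives $o_m$ with positive probability. The matching $\nu=\{(x,o_1),(y,o_m)\}$ strictly defeats its proper subsets. The only other matching is $\{(x,o_m)\}$, against which $\nu$ has net vote $v_1-\delta$. If $\delta<v_1$, the only popular lottery would be $\nu$, which does not give $o_m$ to $x$. Hence $|w_i-w_j-v_m|\geq v_1$. So either $w_i-w_j\geq v_1+v_m$, or $w_i=w_j$ and $v_1=v_m$.

\medskip
\textbf{Step 3.} \emph{If a strategy-proof popular mechanism exists for every $\succ$, then the weights are tiered.}

By Steps 1 and 2, $D$ is popular for every $\succ$. When all objects have the same weight, we denote it by $v$.

We first show that only light agents can share a weight. Suppose that $w_i=w_j>w_l$ with $i\neq j$. Let $P_i=(a,b)$, $P_j=(a,d)$ and $P_l=(d)$, with $i\succ_a j$ and $l\succ_d j$. Then $D$ selects $\{(i,a),(j,d)\}$. The matching $\{(i,b),(j,a),(l,d)\}$ defeats it by a net vote of $w_l+v$, a contradiction.

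Suppose that $s=1$. If agent $n$ lists $(o_m,o_1)$, she receives $o_m$, and the challenge that moves her to $o_1$ shows that $w_n+v_m\geq v_1$. Next, let $i<n$ and $k=n-i+1$. Let all owners rank lighter agents first, and let
\[
P_i=(o_1,o_k),\qquad P_{i+t}=(o_t,o_{t+1})\ \text{ for }1\leq t\leq k-2,\qquad P_n=(o_{k-1}).
\]
Then $D$ gives $o_{t+1}$ to agent $i+t$ for $0\leq t\leq k-2$, and nothing to agent $n$. Consider the challenge that gives $o_k$ to $i$, and $o_t$ to $i+t$ for $1\leq t\leq k-1$. It is supported by agents $i+1,\dots,n$ and by $o_1,\dots,o_k$, and is opposed only by $i$. This gives (a).

Suppose that $s\geq2$. By Step 2, all objects have weight $v$. The market in Case 1 of the proof of Theorem \ref{thm:optimal}, with two light agents, gives $w_n\geq v$. If there are three light agents $i,j,l$, let $P_i=(b,a)$, $P_j=(a,b)$ and $P_l=(a)$, with $i\succ_a l\succ_a j$ and $j\succ_b i$. Then $D$ selects $\{(i,a),(j,b)\}$. Exchanging the objects gets weight $2w_n$ against $2v$, so $w_n=v$.

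Lastly, still with $s\geq 2$, let $i\leq r$ and $k=r-i+1$, so that $k+2\leq m$. Let $o_1,\dots,o_k$ rank lighter agents first, let $o_{k+1}$ rank $r+1$ above $r+2$, and let
\[
P_i=(o_1,o_{k+2}),\qquad P_{i+t}=(o_t,o_{t+1})\ \text{ for }1\leq t\leq k,\qquad P_{r+2}=(o_{k+1}).
\]
Then $D$ gives $o_{t+1}$ to agent $i+t$ for $0\leq t\leq k$, and nothing to agent $r+2$. Consider the challenge that gives $o_{k+2}$ to $i$, and $o_t$ to $i+t$ for $1\leq t\leq k+1$. It is supported by agents $i+1,\dots,r+2$ and by $k+1$ objects, and is opposed by $i$ and $o_{k+1}$. This gives (b).

\medskip
\textbf{Step 4.} \emph{If the weights are tiered, SD-DA is popular.}

Let $\mu$ be its outcome and let $\nu\neq\mu$. Say that agent $x$ \emph{changes} if $\nu_x\neq\mu_x$.

Under (a), the mechanism is an SD, so the first agent $i$ who changes prefers $\mu$. An owner who votes for $\nu$ holds under $\nu$ an agent who changes, so there are at most $n-i+1$ such owners. If $i<n$, the inequality in (a) gives $\phi(\nu,\mu)\leq w_i\leq\phi(\mu,\nu)$. If $i=n$, her object under $\mu$ is vacant under $\nu$, and $\phi(\nu,\mu)\leq v_1\leq w_n+v_m\leq\phi(\mu,\nu)$.

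Under (b), write $w=w_n$. Define the \emph{score} of an agent $x$ who changes as the net weight cast for $\nu$ by her and by the owner of $\nu_x$, if there is one. Other agents have score $0$. An owner who votes and is not counted in a score has a vacancy under $\nu$, and so votes for $\mu$. It therefore suffices to show that the scores sum to at most $0$. By stability, if a light agent changes and does not receive an object held by a heavy agent under $\mu$, then she and her new owner do not both vote for $\nu$. Her score is then at most $w-v$.

Suppose that no heavy agent changes. If $w=v$, or if no agent prefers $\nu$, then no score is positive. Otherwise $s=2$, and a light agent $x$ prefers $\nu$. By stability, she takes the object of the other light agent $y$. In DA with two agents, at least one is never rejected, and here this must be $y$. So $y$ prefers $\mu$, and the two scores sum to at most $(w-v)+(v-w)=0$.

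Now let $i$ be the first heavy agent who changes. She prefers $\mu$, so her score is at most $v-w_i$. Call an agent other than $i$ a \emph{taker} if she changes and receives an object held by a heavy agent under $\mu$. These objects belong to agents $i,\dots,r$, so there are at most $r-i+1$ takers. The score of a taker $x$ is at most $w_x+v$. A heavy agent $j>i$ who changes and is not a taker prefers $\mu$, so her score is at most $v-w_j\leq0$. Let $J$ be the set of heavy takers and $\beta$ the number of light takers. Since $w\geq v$ and $s(w-v)=2(w-v)$, the scores sum to at most
\[
(v-w_i)+\sum_{j\in J}(w_j+v)+2(w-v)+2v\beta .
\]
We have $\beta\leq 1+(r-i-|J|)$, and $w_j+v\geq 2v$ for each of the $r-i-|J|$ agents $j\in\{i+1,\dots,r\}\setminus J$. So the sum is at most
\[
(v-w_i)+\sum_{j=i+1}^{r}(w_j+v)+2w=-w_i+\sum_{j=i+1}^{r+2}w_j+(r-i+1)v\leq 0,
\]
where the last inequality is (b).
\end{proof}

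\end{document}
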